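# Rotating Bose-Einstein condensates: The convergence exponent of truncated many-body solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex state with discrete rotational symmetry divides the single-particle orbitals into a primary and a complementary set. Cremon *et al.* found numerically that keeping $K$ primary states for each complementary configuration reproduces the exact $N$-atom yrast state with an error proportional to $N^{-\gamma}$. We derive this law and its exponent. For any finite set of orbitals with a nondegenerate mean-field minimum, $\gamma=\lceil\lambda_K/\omega\rceil$, where $\lambda_K$ is the first discarded level of the primary oscillator and $\omega$ is its highest frequency. A single nonvanishing condition makes this exponent exact for all $K$. For the two-vortex state at $L/N=9/5$ with orbitals $0\le m\le4$ we verify all hypotheses and obtain $\gamma=K$. We also find the optimal convergence rate in the complementary occupancy, treat excited states, and give a more economical rule for selecting states.

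## I. Introduction

A rotating Bose gas carries its angular momentum in vortices, which often form patterns with a discrete rotational symmetry [1,2]. The Gross-Pitaevskii approximation gives the energy of these states to leading order in the atom number $N$ [3,4]. Exact diagonalization includes all corrections, but is practical only for small systems.

To connect the two, Cremon *et al.* [5], building on Refs. [3,6], separated the orbitals occupied in the mean-field state ("primary") from the others ("complementary"). They diagonalized the Hamiltonian at fixed complementary occupancies, kept $K$ states from each block, and diagonalized again. Their numerical results show exponential convergence in the number of complementary atoms, and a power law in $N$ which improves with $K$ and worsens when orbitals are added. They gave no error bound and no formula for the exponent.

Much has been proved about mean-field bosons, including the validity of Bogoliubov theory [7], expansions to all orders [8,9], and exponential decay of the number of excitations [10,11]. Our preparatory steps in Secs. III A and III B are versions of such results at fixed angular momentum. An expansion alone does not determine $\gamma$, however. The retained states themselves depend on $N$, and the question is how many orders of the expansion they absorb.

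We answer this with a selection rule derived from the quantum Birkhoff normal form [12]. Section II describes the mean-field problem, and Sec. III states and proves the results. The Appendix verifies the hypotheses for the two-vortex state.

## II. Vortex states within the Gross-Pitaevskii approximation

We take a fixed finite set of orbitals with angular momenta $m_j$, from any Landau levels, and a rotationally invariant Hamiltonian

$$H=\sum t_{ij}a_i^\dagger a_j+\frac1{2N}\sum v_{ijkl}a_i^\dagger a_j^\dagger a_ka_l .\tag{1}$$

The coefficients are independent of $N$ and need not be small. Replacing $a_j$ by $\sqrt N c_j$ gives $Ne(c)$. Let $e_*$ be the minimum of $e$ subject to $|c|^2=1$ and $l(c)\equiv\sum m_j|c_j|^2=\ell$.

For a state of $q$-fold symmetry, $q\ge2$, the primary set $P$ consists of the orbitals with $m_j\equiv m_*\pmod q$. Here $q$ is the greatest common divisor of the differences of the $m_j$ in $P$. We take $d=|P|-2\ge1$ and make the usual nondegeneracy assumption:

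**(M)** The minimizers form a single orbit $\mathcal O$ under phase changes and rotations. The occupancies $p_j=|c_j|^2$ on $\mathcal O$ are positive exactly for $j\in P$. The constrained Hessian is positive definite transverse to $\mathcal O$.

We choose the orbital phases so that $c_j=\sqrt{p_j}$ lies on $\mathcal O$.

To eliminate the constraints, let

$$X=\Big\{x\in\mathbb R^P:\ \sum x_j=\sum m_jx_j=0\Big\}.$$

Fix a real linear map $R$ from complementary to primary occupancies that preserves atom number and angular momentum. Canonical coordinates near $\mathcal O$ are given by

$$c_j=\sqrt{p_j+x_j-(R|\beta|^2)_j}\,e^{i\theta_j}\quad(j\in P),\qquad c_k=\beta_ke^{i(R^t\theta)_k}\quad(k\notin P).\tag{2}$$

By symmetry, $\theta$ matters only as a linear form on $X$. Conservation of $\sum(m_j-m_*)a_j^\dagger a_j$ modulo $q$ forbids terms linear in $\beta$. Hence

$$e=e_P(x,\theta)+\mathcal B(x,\theta;\beta)+O(|\beta|^3),$$

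with $\mathcal B$ quadratic in $\beta,\bar\beta$.

Quantizing the Hessian of $e_P$ gives the primary oscillator

$$h=\sum_{i=1}^d\omega_i\alpha_i^\dagger\alpha_i,\qquad \omega=\max_i\omega_i .$$

Its eigenvalues, with multiplicity, are $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. Quantizing $\mathcal B(0,0;\beta)$ gives a Bogoliubov Hamiltonian $B$ in the complementary operators $b,b^\dagger$. We set its lowest eigenvalue to zero. Its ground state is

$$\Omega\propto\exp(\tfrac12b^\dagger Tb^\dagger)|0\rangle,\qquad \tau=\|T\|<1 .$$

We also need the first coupling between the two systems. Let $\alpha$ be a mode of frequency $\omega$. Let $B_1$ be the normally ordered coefficient of $\alpha^\dagger$ in the part of $\mathcal B$ linear in $(x,\theta)$. Write the diagonal part of $B_1$ as $\omega\,\sigma\cdot n$, where $n_k=b_k^\dagger b_k$, and define

$$Y=B_1-\omega\,\sigma\cdot n+[\sigma\cdot n,B].\tag{3}$$

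## III. Exact solutions compared to truncated ones

Let $\ell$ be rational, and let $N\to\infty$ through values for which $L=\ell N$ is an integer congruent to $m_*N$ modulo $q$. Other residues are treated in Sec. III F. A *block* is the subspace with fixed complementary occupancies $n$, whose sum we denote by $|n|$.

Choose a finite set $\mathcal L$ of levels of $h$ containing $0$. In each block with $|n|\le N_c$, order the eigenvectors of the restricted Hamiltonian by energy, starting from $k=0$, and keep number $k$ if $\lambda_k\in\mathcal L$. The rule of Ref. [5] is $\mathcal L=\{\lambda_0,\dots,\lambda_{K-1}\}$, where we assume $\lambda_{K-1}<\lambda_K$.

Let $\Psi_A,E_A$ be the ground state and energy in the retained space. Let $\Psi_{\rm ex},E_{\rm ex}$ be the exact yrast state and energy in the same orbital set, and put

$$\delta=1-|\langle\Psi_A|\Psi_{\rm ex}\rangle|^2 .$$

Consider first contact interactions in the lowest Landau level, with $\ell=9/5$ and $0\le m\le4$. For every $K\ge1$ we shall obtain, with no unverified hypothesis,

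$$\delta=C_KN^{-K}[1+o(1)],\qquad C_K>0,\qquad C_1\approx14.0 .\tag{4}$$

Here $\tau\approx0.727$, and any $N_c\ge4K\ln N$ is sufficient.

For the general case, define

$$g(\lambda)=\min\Big\{\sum_i|\kappa_i|:\ \kappa\in\mathbb Z^d,\ \sum_i\kappa_i\omega_i=\lambda\Big\},\qquad \gamma=\min_{\lambda_k\notin\mathcal L}g(\lambda_k).\tag{5}$$

Under (M), the following statements hold. Resonances among the frequencies are allowed.

**(a)** For every $\rho\in(\tau,1)$ there is a constant $C$ such that, for all large $N$ and all $N_c$,

$$\delta+(E_A-E_{\rm ex})\le C\,(N^{-\gamma}+\rho^{N_c}).\tag{6}$$

No such bound holds with $\rho<\tau$.

**(b)** If $N^\gamma\rho^{N_c}\to0$ for some $\rho>\tau$, then $N^\gamma\delta$ and $N^\gamma(E_A-E_{\rm ex})$ converge to the limits in Eq. (16).

**(c)** When the $K$ lowest states are kept,

$$\boxed{\gamma=\lceil\lambda_K/\omega\rceil .}\tag{7}$$

If $Y\Omega$ is not a multiple of $\Omega$, both limits are positive for every $K$. The first is at least $\gamma!\,\eta^\gamma$, with $\eta>0$ independent of $K$.

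### A. Expansion at large $N$

Put $\varepsilon=N^{-1/2}$ and write the primary occupancies as

$$\nu=Np-Rn+x/\varepsilon .$$

The allowed $n$ satisfy $\sum(m_k-m_*)n_k\equiv0\pmod q$. For each of them, $x$ runs over a translate of $\varepsilon\Gamma$, where $\Gamma=X\cap\mathbb Z^P$, subject to $\nu\ge0$.

Let $f(x,n)$ be a Schwartz function, meaning that all its $x$-derivatives decay faster than any power of $|x|+|n|$. Let $If$ be the state whose Fock amplitudes are the values of $f$ times the square root of the lattice cell volume. Convergence of Riemann sums gives $\langle If|If'\rangle\to\langle f|f'\rangle$.

Each term of Eq. (1) shifts $x$ by $O(\varepsilon)$. Its weight is $\varepsilon^{-2}$ times a product of factors $\varepsilon b$, $\varepsilon b^\dagger$ and

$$\big[p_j+\varepsilon x_j-\varepsilon^2(Rn)_j+\varepsilon^2\,{\rm const}\big]^{1/2}.$$

We apply Taylor's theorem where $|x|+|n|\le N^{1/8}$. The remaining region contributes less than any power of $\varepsilon$, because $f$ decays rapidly and $\|H\|=O(N)$. Thus, for every $J$,

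$$(H-Ne_*)If=I\sum_{k=0}^J\varepsilon^kH_kf+O(\varepsilon^{J+1}).\tag{8}$$

The constant in the remainder, like $\|If\|$, is bounded by a Schwartz seminorm of $f$.

The operator $H_k$ is a polynomial of degree at most $k+2$ in $\alpha_i,\alpha_i^\dagger,b,b^\dagger$. Its terms of degree $k+2$ are those of the Taylor series of $e$ in the coordinates (2). In particular, stationarity removes the order $\varepsilon^{-1}$, and

$$H_0=E_0+h+B .$$

The discrete symmetry again forbids terms with exactly one complementary operator.

Let $\mathcal D$ be the space of finite linear combinations of eigenvectors of $H_0$. It is invariant under all $H_k$, and its elements are polynomials in the creation operators acting on $|0\rangle\otimes\Omega$. The vector $s^{|n|}\Omega$ is normalizable for $s^2\tau<1$. Therefore, for $f\in\mathcal D$ and $\rho>\tau$,

$$\mathbf 1_{|n|>N_c}f=O(\rho^{N_c/2})\quad\text{in every Schwartz seminorm.}\tag{9}$$

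### B. Absence of other low-lying states

The part of $H_0$ diagonal in $n$ is $h+w(n)$, with $w$ affine. Let $D$ be the block-diagonal part of $H-Ne_*-w(n)$. We claim that, for each fixed $k$:

(i) eigenvalue number $k$ of $H-Ne_*$ tends to that of $H_0$;

(ii) eigenvalue number $k$ of $D$ in block $n$ tends to $\lambda_k$, uniformly for $|n|\le N^{1/8}$.

The upper bounds follow from the min-max principle with trial states $If$. For (ii), the same Taylor expansion within a single block gives $DIf=Ihf+O(\varepsilon(1+|n|)^2)$.

For the lower bounds, let $\mu,\mu'$ be the Lagrange multipliers of the minimizer, and set

$$\mathcal G=e-e_*-\mu(|c|^2-1)-\mu'(l-\ell)+\Lambda\big[(|c|^2-1)^2+(l-\ell)^2\big].$$

For large $\Lambda$ we have ${\rm dist}(c,\mathcal O)^2\le C\mathcal G$ on $|c|^2\le2$. Near $\mathcal O$ this follows from the Hessian condition. Elsewhere it follows from uniqueness and compactness.

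Let $F(c,\bar c)$ be a polynomial invariant under phase changes and rotations, and let $\hat F$ be obtained by $c\to\varepsilon a$. In a state with a definite number of atoms, at most $N$, the expectation $\langle\hat F\rangle$ equals the average of $F$ over the coherent-state (Husimi) distribution up to $O(1/N)$. Indeed, this is exact for antinormal ordering, and reordering costs $O(1/N)$.

In that distribution $N|c|^2$ is gamma distributed, so the region $|c|^2>2$ contributes an exponentially small amount. If $F$ vanishes on $\mathcal O$, then $|F|^2\le C\mathcal G$ on the remaining region, and

$$\|\hat F\Psi\|^2\le C\big(\langle\hat{\mathcal G}\rangle+C/N\big).\tag{10}$$

In case (i), $N\hat{\mathcal G}=H-Ne_*+O(1)$. In case (ii), we apply the construction to the primary orbitals alone. The block Hamiltonian is the purely primary one plus $\sum_kn_k\hat F_k+O(|n|^2/N)$, with invariant polynomials $F_k$. The coefficient of $n_k$ in $w$ is $F_k(\mathcal O)-\mu-\mu'm_k$. Consequently

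$$D=N\hat{\mathcal G}+\sum_kn_k\big[\hat F_k-F_k(\mathcal O)\big]+O(1).$$

By Eq. (10), the expectation of the sum is bounded by $C\varepsilon|n|\,(C+N\langle\hat{\mathcal G}\rangle)^{1/2}$. In both cases, then, bounded energy implies $\langle\hat{\mathcal G}\rangle=O(1/N)$.

In case (i) this bounds $\langle|n|\rangle$, since $|\beta|^2\le{\rm dist}(c,\mathcal O)^2$. Equation (10) with $F=|c_j|^2-p_j+(R|\beta|^2)_j$ bounds $\langle|x|^2\rangle$. In case (ii) we omit the last term of $F$ and use $\varepsilon|n|\to0$.

Next, for a basis vector of $\Gamma$, take the monomial that shifts $\nu$ by that vector, and subtract its value on $\mathcal O$. The weight of the shift differs from this positive value by at most $C(|\nu/N-p|+1/N)$. Equation (10) therefore shows that one lattice step changes $\Psi$, extended by zero, by $O(\varepsilon)$ in norm.

The piecewise constant interpolations of bounded-energy states are thus tight and uniformly continuous under translations in $L^2$. By the Kolmogorov-Riesz criterion they have strongly convergent subsequences. Testing the eigenvalue equation against $If$ shows that orthonormal eigenvectors converge to orthonormal eigenvectors of $H_0$, or of $h$. This proves the lower bounds. Uniformity in (ii) follows because $n$ was allowed to vary with $N$.

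### C. A selection rule

We now work with formal series in $\varepsilon$. An operator $O$ has *frequency* $\lambda$ if $[h,O]=\lambda O$. We call a series *admissible* if its coefficient of $\varepsilon^k$ contains only frequencies with $g(\lambda)\le k$. Since $g$ is subadditive, products of admissible series are admissible.

The series $\mathsf H=\sum\varepsilon^kH_k$ need not be admissible, because its purely primary part can create three quanta at first order. This part is, however, common to $H$ and to all blocks, and we can transform it away.

A term $\varepsilon^kO$ of frequency $\lambda\ne0$ is cancelled by conjugation with $\exp(\varepsilon^kO/\lambda)$. Doing this order by order gives a series $U$, containing no $b$ or $b^\dagger$, after which the purely primary part commutes with $h$. This is the Birkhoff construction [12].

A commutator lowers the combined degree by two, so the coefficient of $\varepsilon^k$ in $U\mathsf HU^{-1}$ still has degree at most $k+2$. Every term that is not purely primary contains at least two complementary operators. It therefore contains at most $k$ primary ones. Hence **$U\mathsf HU^{-1}$ is admissible.**

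Let $\mathsf D$ be the series of $D$. Since $U$ commutes with $n$, the series $U\mathsf DU^{-1}=h+O(\varepsilon)$ is also admissible. We repeat the construction, treating the $n_k$ as commuting parameters. The generators are now admissible. We obtain an admissible series $V=1+O(\varepsilon)$ such that

$$VU\mathsf DU^{-1}V^{-1}=h+O(\varepsilon)\quad\text{commutes with }h.\tag{11}$$

Write $U\mathsf HU^{-1}=\sum\varepsilon^kH_k'$. Its Rayleigh-Schrödinger ground state $\Phi=\sum\varepsilon^k\Phi_k$ has coefficients in $\mathcal D$, with $\Phi_0=|0\rangle\otimes\Omega$ and

$$(H_0-E_0)\Phi_k=-\sum_{j=1}^k(H'_j-E_j)\Phi_{k-j}.$$

The reduced resolvent of $H_0$ commutes with $h$. By induction, $\Phi_k$ contains only levels with $g(\lambda)\le k$. The same is true of $\chi=V\Phi$. If $\pi_\lambda$ denotes the spectral projector of $h$, we have the selection rule

$$\pi_\lambda\chi=O(\varepsilon^{g(\lambda)}).\tag{12}$$

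It remains to relate $\pi_\lambda$ to the states actually retained. We write $\simeq$ for equality up to any prescribed power of $\varepsilon$, when the series are cut off at sufficiently high order. This relation survives application of $H$ or $D$, whose norms are $O(N)$.

For a series $f$ with coefficients in $\mathcal D$, put

$$f^\lambda=U^{-1}V^{-1}\pi_\lambda VUf .$$

Only finitely many $\lambda$ occur at each order. Equation (11) gives $(\mathsf D-\lambda)^Jf^\lambda=O(\varepsilon^J)$. Repeated use of Eq. (8), for the diagonal terms, then gives

$$\|(D-\lambda)^JIf^\lambda\|=O(\varepsilon^J).$$

The component of $If^\lambda$ outside any fixed spectral interval of $D$ around $\lambda$ is thus smaller than every power of $\varepsilon$. By Eq. (9), so is its component with $|n|>N^{1/8}$. In the other blocks, (ii) shows that a small interval contains exactly the eigenvalues with index $k$ such that $\lambda_k=\lambda$. The projector $\Pi$ onto the retained space therefore satisfies, uniformly in $N_c$,

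$$\Pi If\simeq I\,\mathbf 1_{|n|\le N_c}\sum_{\lambda\in\mathcal L}f^\lambda .\tag{13}$$

### D. Errors in the overlap and the energy

By (i), the gap above $E_{\rm ex}$ exceeds some $\Delta>0$ for large $N$. Equation (8) then implies that $\psi\simeq IU^{-1}\Phi$ for a multiple $\psi$ of $\Psi_{\rm ex}$ with $\|\psi\|\to1$.

Write $v=\Pi\psi$, $u=\psi-v$ and $\tilde H=H-E_{\rm ex}$. Let $v_\perp$ be the part of $v$ orthogonal to $\Psi_A$. We have $\tilde Hv=-\tilde Hu$. By the min-max principle, the second eigenvalue of $\Pi\tilde H\Pi$ in the retained space is at least $\Delta$. It follows that

$$\begin{gathered}\|\psi\|^2\delta=\|u\|^2+\|v_\perp\|^2,\qquad \|v_\perp\|\le\|\Pi\tilde Hu\|/\Delta,\\ (E_A-E_{\rm ex})\,|\langle\Psi_A|v\rangle|^2=\langle u|\tilde Hu\rangle+\langle v_\perp|\Pi\tilde Hu\rangle .\end{gathered}\tag{14}$$

Equations (8), (9), (12) and (13) give

$$\|u\|+\|\tilde Hu\|\le C(\varepsilon^\gamma+\rho^{N_c/2}).$$

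This bounds $\delta$ as in Eq. (6). The energy bound follows from $E_A-E_{\rm ex}\le\langle u|\tilde Hu\rangle/\|v\|^2$. Here $\|v\|$ stays away from zero because $\Omega$ has a component with $n=0$.

Conversely, at fixed $N_c$ we have $\liminf_N\delta\ge\|\mathbf 1_{|n|>N_c}\Omega\|^2$. A unitary change of complementary orbitals makes $T$ diagonal. The mode with singular value $\tau$ alone gives $|n|=2k$ a probability of at least ${\rm const}\cdot\binom{2k}{k}4^{-k}\tau^{2k}$. This excludes $\rho<\tau$ and proves (a).

For (b), let $\zeta$ be the coefficient of $\varepsilon^\gamma$ in $\sum_{\lambda\notin\mathcal L}\pi_\lambda\chi$. Then

$$u=\varepsilon^\gamma I\zeta+o(\varepsilon^\gamma),\qquad \tilde Hu=\varepsilon^\gamma I(h+B)\zeta+o(\varepsilon^\gamma).\tag{15}$$

The vector $(h+B)\zeta$ lies in discarded levels, so Eq. (13) gives $\Pi\tilde Hu=o(\varepsilon^\gamma)$. Equation (14) now yields

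$$N^\gamma\delta\to\|\zeta\|^2,\qquad N^\gamma(E_A-E_{\rm ex})\to\langle\zeta|(h+B)\zeta\rangle .\tag{16}$$

Both limits are positive when $\zeta\ne0$.

### E. The exponent is attained

Suppose the $K$ lowest states are kept. Every discarded level has $g(\lambda)\ge\lambda/\omega\ge\lambda_K/\omega$. The level $k\omega$ with $k=\lceil\lambda_K/\omega\rceil$ is discarded and has $g=k$. This proves Eq. (7). We now show that $\zeta$ has a component in that level.

In an admissible series the frequency at order $k$ is at most $k\omega$. Call the terms that reach this bound *extremal*. The extremal part of a product is the product of the extremal parts.

By the degree count in Sec. III C, an extremal term of $U\mathsf HU^{-1}$ at order $k\ge1$ is $(\alpha^\dagger)^k$ times a quadratic expression in $b,b^\dagger$. If several modes have frequency $\omega$, we drop terms creating quanta in the others. No extremal term can remove those quanta, so they do not affect the component under study.

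With $\xi=\varepsilon\alpha^\dagger$, the extremal Hamiltonian is therefore

$$E_0+h+B+\xi B_1+\xi^2B_2+\cdots,$$

with every $B_j$ quadratic. The diagonal part of each $B_j$ is linear in $n$. Hence the extremal part of $V$ is $\exp[\sigma(\xi)\cdot n]$, with $\sigma(\xi)=\xi\sigma+O(\xi^2)$.

Conjugation by this operator keeps quadratic operators quadratic, and sends $h$ to $h-\omega\xi\sigma'(\xi)\cdot n$. The extremal part $\sum_k\xi^k|0\rangle\otimes\varphi_k$ of $\chi$ thus obeys

$$(k\omega+B)\varphi_k=-\sum_{j=1}^kY_j\varphi_{k-j},\qquad\varphi_0=\Omega .\tag{17}$$

Every $Y_j$ is quadratic, and $Y_1=Y$ is given by Eq. (3).

It follows that $\varphi_k$ contains at most $2k$ quasiparticles of $B$. Only the part $Y^{++}$ of $Y$ that creates two quasiparticles contributes to the component with exactly $2k$. Define a quasiparticle pair-creation operator $Z$ by

$$\omega Z+[B,Z]=-Y^{++}.$$

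This amounts to dividing each coefficient of $-Y^{++}$ by a positive number. Since

$$(k\omega+B)Z^k\Omega=-kY^{++}Z^{k-1}\Omega,$$

the $2k$-quasiparticle component of $\varphi_k$ is $Z^k\Omega/k!$.

If $Y\Omega$ is not a multiple of $\Omega$, then $Z\ne0$. A unitary change of quasiparticle modes gives $Z=\sum_iz_i(\tilde b_i^\dagger)^2$ with $z_1>0$. Thus $\|Z^k\Omega\|^2\ge(2k)!\,z_1^{2k}$, and

$$\|\zeta\|^2\ge\gamma!\,\|\varphi_\gamma\|^2\ge\frac{(2\gamma)!}{\gamma!}\,z_1^{2\gamma}\ge\gamma!\,z_1^{2\gamma}.$$

This proves (c). For $d=1$ we have $\lambda_K=K\omega$, so $\gamma=K$ and $C_K=K!\,\|\varphi_K\|^2$. Together with the Appendix, this establishes Eq. (4).

### F. Excited states and other angular momenta

For other residues of $L-m_*N$ modulo $q$, only the congruence defining the allowed $n$ changes. In any such sector, consider a simple eigenvalue of $H_0$ with primary level $\lambda$. Suppose that all eigenvectors of $H_0$ up to and including this one lie in retained levels.

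Starting the induction of Sec. III C from this eigenvector replaces $g(\lambda_k)$ by $g(\lambda_k-\lambda)$. As $N,N_c\to\infty$, the truncated eigenvalues up to this one converge to those of $H_0$, by Eq. (13) and the trial states $\Pi If$. The higher ones lie above their exact counterparts. The gap needed in Eq. (14) is therefore present on both sides.

Statement (b) follows for the corresponding pair of exact and truncated states. When the $K$ lowest states are kept, the exponent is

$$\gamma=\lceil(\lambda_K-\lambda)/\omega\rceil .\tag{18}$$

The same condition on $Y$ makes it exact, since $Z^k$ annihilates no nonzero state with a definite quasiparticle number.

## IV. Conclusions

The power law observed in Ref. [5] has a simple origin. The block eigenvectors absorb the anharmonicity of the primary oscillator, and each further primary quantum costs a factor $N^{-1/2}$ in amplitude. Moreover, $N_c$ need only grow as $\ln N$, so the dimension of the final matrix is a power of $\ln N$.

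Equation (7) also explains why additional orbitals slow the convergence. For $0\le m\le4$, the choice $K=4$ gives $\gamma=4$. For $0\le m\le6$, assuming (M), there are two primary modes and at least six states with energy at most $2\omega$. Equation (7) then gives $\gamma\le2$ for the same $K$.

States are better selected by their number of quanta than by their energy. For rationally independent frequencies, keeping all states with fewer than $\gamma$ quanta gives an error $O(N^{-\gamma})$ with

$$K=\binom{d+\gamma-1}{d}.$$

Selection by energy needs every level up to $(\gamma-1)\omega$ to reach this exponent. For large $\gamma$ that number is greater by a factor tending to $\prod_i(\omega/\omega_i)$.

These results hold with the orbital set and $K$ fixed as $N\to\infty$. The factorial growth of $C_K$ shows that the constants cannot be uniform in $K$. Outside the example below, (M) and the condition on $Y$ must be checked from the mean-field functional. The unit vortex, with a single primary orbital, is not covered.

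## APPENDIX: The two-vortex state

For contact interactions in the lowest Landau level, the one-body energy is constant at fixed $N$ and $L$. We take $H$ to be the interaction divided by $Nv_0/2$, where $v_0$ is the energy unit of Ref. [5]. For $0\le m\le4$,

$$e=\sum_{J=0}^82^{-J}\Big|\sum_k\binom Jk^{1/2}c_kc_{J-k}\Big|^2 .$$

With $y_m=|c_m|^2$ and $(ij|kl)={\rm Re}\,\bar c_i\bar c_jc_kc_l$, this reads

$$\begin{aligned}e={}&y_0^2+\tfrac12y_1^2+\tfrac38y_2^2+\tfrac5{16}y_3^2+\tfrac{35}{128}y_4^2+y_0(2y_1+y_2+\tfrac12y_3+\tfrac14y_4)\\&+y_1(\tfrac32y_2+y_3+\tfrac58y_4)+y_2(\tfrac54y_3+\tfrac{15}{16}y_4)+\tfrac{35}{32}y_3y_4\\&+\sqrt2(02|11)+\sqrt3(03|12)+(04|13)+\tfrac{\sqrt6}4(04|22)\\&+\tfrac{\sqrt6}2(13|22)+\tfrac{5\sqrt2}4(14|23)+\tfrac{5\sqrt3}8(24|33).\end{aligned}$$

**Global minimum.** We use squares of particle-hole amplitudes, in the spirit of the positivity condition of Garrod and Percus [13]. Put $u_m=\bar c_mc_{m+1}$, $w_m=\bar c_mc_{m+2}$ and $r=\sqrt6/(8t)$. Comparing coefficients shows that, for any $t>0$,

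$$e=r\Big|tw_0+w_2+\frac{w_1}{3r}\Big|^2+u^\dagger Gu+y^tMy,\tag{A1}$$

with the symmetric matrices

$$G=\begin{pmatrix}0.78&\frac{\sqrt2}2&\frac{\sqrt3}2-\frac t3&\frac12\\ \cdot&0.71&\frac{\sqrt6}4&\frac{5\sqrt2}8-\frac13\\ \cdot&\cdot&0.58&\frac{5\sqrt3}{16}\\ \cdot&\cdot&\cdot&0.61\end{pmatrix},$$

$$M=\begin{pmatrix}1&0.61&\frac{1-rt^2}2&\frac14&\frac18\\ \cdot&\frac12&0.395&\frac12-\frac1{18r}&\frac5{16}\\ \cdot&\cdot&\frac38&0.335&\frac{15}{32}-\frac r2\\ \cdot&\cdot&\cdot&\frac5{16}&0.241875\\ \cdot&\cdot&\cdot&\cdot&\frac{35}{128}\end{pmatrix}.$$

The decimals in these two matrices are exact.

The occupancies

$$p_0=\frac1{10(1-t^2)},\qquad p_2=\frac{11}{10}-2p_0,\qquad p_4=t^2p_0,\qquad p_1=p_3=0$$

satisfy both constraints at $\ell=9/5$. The quantity $(1,0,-2,0,1)\cdot2Mp$ equals $-1.0\times10^{-5}$ at $t=0.75040$ and $+1.4\times10^{-5}$ at $t=0.75043$. We fix $t$ at a zero between these values. All further decimals are rounded values of the stated expressions, and the width of this interval is immaterial to the inequalities used. In particular,

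$$(p_0,p_2,p_4)=(0.2289,\ 0.6422,\ 0.1289).$$

We need three facts. First, the successive pivots of $G$ are $0.78$, $0.069$, $0.051$ and $0.056$, so $G>0$.

Second, the differences of admissible occupancy vectors are spanned by $(1,-2,1,0,0)$ and its two translates. In this basis $M$ becomes

$$\begin{pmatrix}0.125&-0.078&0.020\\-0.078&0.120&-0.008\\0.020&-0.008&0.120\end{pmatrix},$$

which is diagonally dominant and hence positive definite.

Third,

$$2Mp=(0.9847,\ 0.8672,\ 0.7262,\ 0.6071,\ 0.4677).$$

By the choice of $t$, the even entries lie exactly on a straight line in $m$. The odd entries exceed that line by $0.0117$ and $0.0101$.

On the constraint set, Eq. (A1) therefore gives

$$e-p^tMp\ \ge\ r\Big|tw_0+w_2+\frac{w_1}{3r}\Big|^2+(y-p)^tM(y-p)+0.009\,(y_1+y_3).\tag{A2}$$

All three terms are nonnegative, and $e=p^tMp$ at $c=(\sqrt{p_0},0,\sqrt{p_2},0,-\sqrt{p_4})$. Any minimizer must have $y=p$ and $tw_0+w_2=0$. These conditions determine $c$ up to a phase and a rotation.

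The three terms also give quadratic lower bounds in the relative phase, the primary occupancies and the odd amplitudes. This proves (M), with $q=2$ and $d=1$. The value $e_*/2=0.1880$ agrees with Ref. [5].

**The condition on $Y$.** Let $R$ assign half of each odd occupancy to each neighboring even orbital. Let $\vartheta=\theta_0-2\theta_2+\theta_4$, measured from the minimum, and write $(y_0,y_2,y_4)=(p_0+x,\ p_2-2x,\ p_4+x)$. Then

$$e_P=e_*+\tfrac12(1.042\,x^2+0.06755\,\vartheta^2)+\cdots,\qquad\omega=0.2653 .$$

The coefficient of $\alpha^\dagger$ in a linear function is obtained by applying $x_0(\partial_x+3.928\,i\partial_\vartheta)$, where $x_0^2=0.1273$.

The complementary quadratic form is

$$\begin{aligned}\mathcal B=A_1|\beta_1|^2+A_3|\beta_3|^2+{\rm Re}\Big\{&\sqrt{2y_0y_2}\,\beta_1^2-\tfrac{5\sqrt3}8\sqrt{y_2y_4}\,\beta_3^2\\&+\Big[\tfrac{\sqrt6}2y_2e^{i\vartheta/2}-\sqrt{y_0y_4}\,e^{-i\vartheta/2}\Big]\beta_1\beta_3\\&+\Big[\sqrt{3y_0y_2}\,e^{-i\vartheta/2}-\tfrac{5\sqrt2}4\sqrt{y_2y_4}\,e^{i\vartheta/2}\Big]\beta_1\bar\beta_3\Big\}.\end{aligned}$$

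Here, with derivatives taken at $\beta=0$,

$$A_1=2y_0+\tfrac32y_2+\tfrac58y_4-\tfrac12(\partial_{y_0}+\partial_{y_2})e,$$

$$A_3=\tfrac12y_0+\tfrac54y_2+\tfrac{35}{32}y_4-\tfrac12(\partial_{y_2}+\partial_{y_4})e .$$

At the minimum, $A=(0.6462,0.4612)$, $\partial_xA=(-0.5046,-0.8971)$ and $\partial_\vartheta A=0$. Thus $\sigma=-x_0(1.902,3.381)$.

At $x=\vartheta=0$, the matrices of $\mathcal B$ for the real and imaginary parts of $\beta$ are

$$B_+=\begin{pmatrix}1.1884&0.3851\\0.3851&0.1498\end{pmatrix},\qquad B_-=\begin{pmatrix}0.1040&-0.2297\\-0.2297&0.7727\end{pmatrix}.$$

The Gaussian ground state has $T=(1-S)(1+S)^{-1}$, where $S$ is the positive solution of $SB_-S=B_+$. This gives

$$S=\begin{pmatrix}5.75&1.80\\1.80&0.744\end{pmatrix},\qquad T=\begin{pmatrix}-0.591&-0.422\\-0.422&0.583\end{pmatrix},\qquad\tau=0.727 .$$

Equation (3) becomes

$$\begin{aligned}2Y/x_0={}&2.40\,b_1^2-2.12\,b_1b_3-2.83\,b_3^2+1.31\,b_3^\dagger b_1-2.84\,b_1^\dagger b_3\\&-1.72\,b_1^{\dagger2}-4.86\,b_1^\dagger b_3^\dagger+1.38\,b_3^{\dagger2}.\end{aligned}$$

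Using $b\,\Omega=Tb^\dagger\Omega$, we find

$$Y\Omega=\tfrac12x_0\big(-2.17-0.72\,b_1^{\dagger2}-4.34\,b_1^\dagger b_3^\dagger+0.82\,b_3^{\dagger2}\big)\Omega .$$

This is not a multiple of $\Omega$, so $C_K>0$ for all $K$.

Finally, Eq. (17) with $k=1$ is solved by $\varphi_1=x_0(s+\frac12b^\dagger\Xi b^\dagger)\Omega$, where

$$s=-1.95,\qquad \Xi=\begin{pmatrix}0.79&3.59\\3.59&-1.81\end{pmatrix}.$$

With $Q=(1-T^2)^{-1}$, Wick's theorem gives

$$C_1=x_0^2\Big[\big(s+\tfrac12{\rm tr}\,\Xi TQ\big)^2+\tfrac12{\rm tr}\,(\Xi Q)^2\Big]\approx0.1273\,(45.0+64.9)\approx14.0 .$$
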